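\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RNE}{\mathcal{R}^{\mathrm{NE}}}

\title{Correlated Equilibria and Learning in Market Making\\ Without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the game of Onger and Foscari, in which \(N\ge2\) market makers quote bids and asks to an informed trader with inelastic demand. Under a regularity condition on the asset value, they showed that correlated equilibria on fine price grids have prices near a rectangle spanned by zero-profit quotes. We prove this for every atomless value distribution, together with a finite-time guarantee: the expected number of rounds spent away from the rectangle is at most a constant times the swap regret, uniformly over small tick sizes. A local nondegeneracy condition gives a polynomial rate. We then answer two of their open questions in the negative. Even under regularity, vanishing internal regret does not force prices onto the Nash curve: for every \(N\ge2\), correlated equilibria can stay away from it and earn profits that do not vanish with the tick size. Without regularity, even a mixed Nash equilibrium can avoid all pure-equilibrium prices.
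\end{abstract}

\section{Introduction}

Correlation does not help Bertrand competitors with identical costs: every correlated equilibrium prices at marginal cost~\citep{jann2015}. Market makers, however, compete on two sides at once, and the cost of serving one side depends on the price quoted on the other. How much of the Bertrand conclusion survives this feedback?

\citet{onger2026} recently introduced a model in which the question can be posed. Several makers post bid--ask pairs, and a trader who knows the asset value buys if it exceeds the mid-price and sells otherwise. They prove that a pure-strategy Nash equilibrium (PSNE) exists, and that its mid-price is a fixed point of a monotone map \(H\). The PSNE prices form the \emph{Nash curve}, whose bounding rectangle is the \emph{Nash price envelope}. Their main learning theorem says that the prices of correlated equilibria on a grid approach this envelope as the tick size vanishes, provided the value has a continuous positive density and \(H'\le1\) everywhere.

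They ask whether this condition can be weakened, how fast learners converge, whether learners concentrate on the curve itself, and whether every mixed or correlated equilibrium merely reproduces PSNE prices. We address all four questions.

\paragraph{Contributions.}
Our results are stated for the \emph{zero-profit envelope}, the rectangle spanned by the quotes at the smallest and largest fixed points of \(H\). Under the regularity condition it is exactly the Nash price envelope.
\begin{itemize}
\item \textbf{Convergence Without Regularity (Section~\ref{sec:main}):} For every atomless value distribution and every \(N\ge2\), a \(\delta\)-correlated equilibrium puts mass \(O(\delta)\) outside any neighborhood of the zero-profit envelope (Theorem~\ref{thm:main}). The bound is uniform over fine grids and covers continuous quotes. We recover the Nash price envelope itself whenever the two extreme fixed points are equilibria, and for every continuous density once \(N\) is large (Theorem~\ref{thm:nash}).

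\item \textbf{Equilibria off the Nash Curve (Section~\ref{sec:off}):} The envelope cannot be replaced by the curve, for any \(N\ge2\), even under regularity. For regular distributions and \(N\ge3\), correlated-equilibrium prices fill the whole envelope. For an irregular distribution, we also construct a mixed Nash equilibrium whose prices are almost surely not PSNE prices.

\item \textbf{Convergence Rates (Section~\ref{sec:learning}):} If \(H'\le h<1\) at the two extreme fixed points, the expected distance to the envelope at tick size \(\Delta\) is \(O(\Delta+\delta^\gamma)\) for every \(\gamma<(1-1/N)(1-h)\). This gives polynomial rates for learners with bandit feedback.
\end{itemize}

\subsection{Technical Challenges}

\begin{itemize}
\item \textbf{No Break-Even Response:} The proof of \citet{onger2026} uses a unique, smooth break-even ask for each bid. Without regularity there may be many such asks, and widening a losing quote by one tick may increase the loss. We use full withdrawals and price caps instead.

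\item \textbf{Approximate Equilibria:} These may have full support, so their extreme prices carry no information. We work with the thresholds beyond which the mass is provably \(O(\delta)\).

\item \textbf{Exact Incentives on a Grid:} Rounding a continuous equilibrium leaves small profitable deviations. We cancel them by mixing in a bounded mass of profiles with strict incentives.
\end{itemize}

\subsection{Related Work}

\paragraph{Market Microstructure.}
Zero-profit quotes go back to \citet{glosten1985}. The game studied here, the map \(H\), and the idea of bounding extreme bids and asks against each other are due to \citet{onger2026}; the last is in the spirit of \citet{milgromroberts1990}. We know of no other convergence result for this game.

\paragraph{Price Competition and Auctions.}
Deviations that move all uncompetitive prices to one level are used by \citet{jann2015} for Bertrand competition, and by \citet{feldman2016} and \citet{bergemann2017} for first-price auctions. \citet{ipsen2026} add up deviations to higher bids to obtain polynomial rates in discrete first-price auctions. In these works, costs and values do not depend on the prices played. Our two-maker construction borrows the verification argument for affiliated signals from \citet{milgromweber1982}. Our mixed equilibrium comes from the bifurcation method of \citet{crandall1971}.

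\paragraph{Learning and Algorithmic Collusion.}
In symmetric discrete Bertrand games, two no-swap-regret learners earn profits of the order of one tick~\citep{arunachaleswaran2025,maiti2026}, and \citet{hartline2024} propose low regret as evidence of non-collusion. Section~\ref{sec:off} shows that on a two-sided book, zero swap regret is compatible with profits bounded away from zero.

\section{Model}\label{sec:model}

The asset value \(V\) has a continuous distribution function \(F\). As in the learning analysis of \citet{onger2026}, its support is normalized to \([0,1]\). We do not assume that it has a density.

A tick size is either \(\Delta=1/n\), with price set \(\Gamma_\Delta\coloneqq\{0,\Delta,\dots,1\}\), or \(\Delta=0\), with \(\Gamma_0\coloneqq[0,1]\). In the game \(\cG_\Delta\), each of \(N\ge2\) makers posts \(s_i=(b_i,a_i)\in\Gamma_\Delta^2\) with \(b_i\le a_i\). The \emph{market prices} of a profile \(\mathbf s\) are \(B\coloneqq\max_ib_i\) and \(A\coloneqq\min_ia_i\). Define
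\[
a(m)\coloneqq\E[V\mid V>m],\qquad b(m)\coloneqq\E[V\mid V<m],\qquad H(m)\coloneqq\frac{a(m)+b(m)}2,
\]
with \(a(1)=1\) and \(b(0)=0\). These functions are continuous and nondecreasing. At market bid \(y\), market ask \(x\) and mid-price \(m=(x+y)/2\), the ask side and the bid side earn
\begin{align*}
P(y,x)&\coloneqq\E\big[(x-V)\I{V>m}\big]=(1-F(m))(x-a(m)),\\
Q(y,x)&\coloneqq\E\big[(V-y)\I{V<m}\big]=F(m)(b(m)-y).
\end{align*}
Maker \(i\) receives \(u_i(\mathbf s)\coloneqq\omega_i^AP(B,A)+\omega_i^BQ(B,A)\), where the shares \(\omega_i^A,\omega_i^B\) divide each side equally among the makers with the best quote on it. The reflection \(v\mapsto1-v\) exchanges the two sides, and we use it to omit mirror-image arguments. Where \(F\) has a continuous density \(f\), we have \(a'=f\cdot(a-m)/(1-F)\) and \(b'=f\cdot(m-b)/F\), and the partial derivatives of the profits are
\begin{equation}\label{eq:partials}
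P_x=1-F(m)-\kappa,\quad P_y=-\kappa,\quad Q_x=\kappa,\quad Q_y=\kappa-F(m),\qquad \kappa\coloneqq\tfrac14f(m)(x-y).
\end{equation}

Since \(H(0)>0\) and \(H(1)<1\), the fixed points of \(H\) form a nonempty compact set \(\cF\subset(0,1)\). Let \(m_{\min}\) and \(m_{\max}\) be its extreme points.

\begin{definition}[Zero-Profit Envelope]
The \emph{zero-profit envelope} is
\[
\cR\coloneqq[b(m_{\min}),b(m_{\max})]\times[a(m_{\min}),a(m_{\max})].
\]
We write \(D(\mathbf s)\) for the \(\ell_1\)-distance from \((B,A)\) to \(\cR\).
\end{definition}

\paragraph{Known Results.}
We use the following facts from \citet[Sections 3 and 4]{onger2026}. All PSNE prices have the form \((b(m),a(m))\) with \(m\in\cF\). Call \(m\in\cF\) \emph{undercut-free} if
\begin{equation}\label{eq:free}
2z-a(z)\le b(m)\qquad\text{for all }z<m.
\end{equation}
A fixed point is a PSNE mid-price exactly when it satisfies \eqref{eq:free} and its mirror image. There are a smallest and a largest PSNE mid-price, \(m^-\) and \(m^+\), and \(m^+\) is the largest undercut-free fixed point. With \(b^\pm\coloneqq b(m^\pm)\) and \(a^\pm\coloneqq a(m^\pm)\), the Nash price envelope is \(\RNE\coloneqq[b^-,b^+]\times[a^-,a^+]\).

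Call \(F\) \emph{regular} if it has a continuous positive density on \((0,1)\) and \(a'+b'\le2\) there. In that case \(\cF=[m^-,m^+]\) consists of PSNE mid-prices, so \(\cR=\RNE\). Moreover, each bid \(y\in(0,1)\) has a unique break-even ask \(\alpha(y)\), and each ask \(x\in(0,1)\) has a unique break-even bid \(\beta(x)\). Both maps are \(C^1\) with positive derivative. The Nash curve is the graph of \(\alpha\colon[b^-,b^+]\to[a^-,a^+]\), whose inverse is \(\beta\).

\medskip
The next lemma collects what we need about the coupling between the two sides.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \(P(\cdot,x)\) is nonincreasing on \([0,x]\), and \(Q(y,\cdot)\) is nondecreasing on \([y,1]\).
\item The total profit \(W\coloneqq P+Q\) satisfies \(W(y,x')-W(y,x)\le(x'-x)\,\Prob(V>(x+y)/2)\) for \(x\le x'\).
\item If the best rival quotes are \((B',A')\), a maker who posts \((y,x)\) earns at most
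\begin{equation}\label{eq:decouple}
\omega_i^AP(B',x)+\omega_i^BQ(y,A').
\end{equation}
Equality holds unless it has a share of one side and strictly the best quote on the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Raising \(y\) within \([0,x]\) removes from the event \(\{V>m\}\) only values with \(V\le x\). This proves (i) for \(P\), and \(Q\) is symmetric. For (ii), note that \(W(y,x)=\E\min\{x-V,V-y\}\). Replacing \(x\) by \(x'\) raises the minimum by at most \(x'-x\), and does not change it if \(V\le(x+y)/2\). For (iii), the payoff is \(\omega_i^AP(\max\{y,B'\},x)+\omega_i^BQ(y,\min\{x,A'\})\), and (i) applies because \(y\le x\).
\end{proof}

We call the two summands of \eqref{eq:decouple} the \emph{ask term} and the \emph{bid term}. Each depends on only one of the maker's two quotes.

\section{Equilibrium Concept}\label{sec:equilibrium}

In this section, we determine where the market prices of correlated equilibria can lie. We allow an error in the incentive constraints from the start, so that the results apply to learning in finite time.

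\begin{definition}[Correlated Equilibrium]
A distribution over the profiles of \(\cG_\Delta\) is a \emph{\(\delta\)-correlated equilibrium} (\(\delta\)-CE) if
\[
\E\big[u_i(\phi(s_i),\mathbf s_{-i})-u_i(\mathbf s)\big]\le\delta
\]
for every maker \(i\) and every measurable map \(\phi\) of its strategy set into itself. A CE is a \(0\)-CE.
\end{definition}

Two families of deviations will suffice. The first withdraws every bid above a threshold, and the second caps the ask.

\begin{lemma}[Withdrawal]\label{lem:withdraw}
Every \(\delta\)-CE satisfies \(\E[-Q(B,A)\I{B>y}]\le N\delta\) for all \(y\ge0\).
\end{lemma}
\begin{proof}
Let \(\phi\) replace \(b_i\) by \(0\) whenever \(b_i>y\). This matters only if \(b_i=B>y\). The maker then gives up \(\omega_i^BQ(B,A)\), and its new bid-side payoff is nonnegative because \(Q(0,A)\ge0\). If it has a share of the ask side, then \(B=b_i\le a_i=A\), so by Lemma~\ref{lem:basic}(i) a lower market bid cannot hurt it there. Its gain is thus at least \(-\omega_i^BQ(B,A)\I{B>y}\). Sum over \(i\).
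\end{proof}

\begin{lemma}[Cap]\label{lem:cap}
For \(x\in\Gamma_\Delta\), let \(\phi\) lower \(a_i\) to \(x\) whenever \(b_i\le x<a_i\), and let \(g_x(\mathbf s)\) be the sum of the \(N\) unilateral gains from \(\phi\). Then \(|g_x|\le2N\), and \(\E g_x\le N\delta\) in every \(\delta\)-CE. If \(B\le x\), then:
\begin{enumerate}[label=(\roman*)]
\item for \(A<x\), \(g_x=0\);
\item for \(A=x\), \(g_x=\nu P(B,x)\) for some \(\nu\in[0,N-1]\);
\item for \(A>x\), \(g_x\ge(N-1)P(B,x)-(A-x)\big(1-F(\tfrac{x+B}2)\big)\).
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims follow from \(|u_i|\le1\) and the definition of a \(\delta\)-CE. In case (i), no deviation changes prices or shares. In case (ii), if \(n\) makers quote \(x\), each of the other \(N-n\) gains \(P(B,x)/(n+1)\). In case (iii), each deviator takes the whole ask side and keeps its bid share. Hence \(g_x=NP(B,x)+Q(B,x)-W(B,A)\), and Lemma~\ref{lem:basic}(ii) concludes.
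\end{proof}

\subsection{Correlated Equilibria Approach the Envelope}\label{sec:main}

\begin{theorem}[Convergence Without Regularity]\label{thm:main}
For every \(F\), every \(N\ge2\) and every \(\eta>0\), there are \(C,\Delta_0>0\) such that, for all \(\delta\ge0\) and all tick sizes \(0\le\Delta\le\Delta_0\), every \(\delta\)-CE of \(\cG_\Delta\) satisfies
\[
\Prob\big(D(\mathbf s)>\eta\big)\le C\delta.
\]
\end{theorem}
\begin{proof}
Call an event about \((B,A)\) \emph{rare} if there are \(C,\Delta_0>0\) such that it has probability at most \(C\delta\) in every \(\delta\)-CE of \(\cG_\Delta\), for all \(\delta\ge0\) and \(\Delta\le\Delta_0\). Finite unions of rare events are rare. Let
\[
\bar x\coloneqq\inf\{x\in[0,1]:\{A>x\}\text{ is rare}\},\qquad
\bar y\coloneqq\inf\{y\in[0,1]:\{B>y\}\text{ is rare}\},
\]
and \(\bar m\coloneqq(\bar x+\bar y)/2\). For every \(\epsilon>0\), the complement of \(E_\epsilon\coloneqq\{A\le\bar x+\epsilon,\ B\le\bar y+\epsilon\}\) is rare.

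We first show that
\begin{equation}\label{eq:corner1}
\bar y\le b(\bar m).
\end{equation}
Otherwise, choose \(\epsilon>0\) with \(\bar y-b(\min\{\bar m+\epsilon,1\})\ge2\epsilon\). On \(E_\epsilon\cap\{B>\bar y-\epsilon\}\), the mid-price \(m\) lies in \([\epsilon/2,\bar m+\epsilon]\), so
\[
-Q(B,A)=F(m)(B-b(m))\ge\epsilon F(\epsilon/2)>0.
\]
Since \(|Q|\le1\), Lemma~\ref{lem:withdraw} gives
\[
\epsilon F(\epsilon/2)\,\Prob\big(E_\epsilon\cap\{B>\bar y-\epsilon\}\big)\le N\delta+\Prob(E_\epsilon^c).
\]
Thus \(\{B>\bar y-\epsilon\}\) is rare, contradicting the definition of \(\bar y\).

Next, we show that
\begin{equation}\label{eq:corner2}
(N-1)P(\bar y,x)\le\bar x-x\qquad\text{for all }x\in[0,\bar x].
\end{equation}
Suppose this fails at \(x\). Then \(P(\bar y,x)>0\), which forces \(x>\bar y\), and by continuity we may take \(x<\bar x\). Choose \(\epsilon>0\) so small that every \(x'\in[x-\epsilon,x+\epsilon]\) satisfies
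\[
\bar y+\epsilon\le x'<\bar x\qquad\text{and}\qquad(N-1)P(\bar y+\epsilon,x')\ge\bar x-x'+2\epsilon.
\]
For \(\Delta\le\epsilon\), pick such an \(x'\) in \(\Gamma_\Delta\). On \(E_\epsilon\), Lemma~\ref{lem:basic}(i) gives \(P(B,x')\ge P(\bar y+\epsilon,x')>0\). By Lemma~\ref{lem:cap}, \(g_{x'}\ge0\) on \(E_\epsilon\), and \(g_{x'}\ge\epsilon\) on \(E_\epsilon\cap\{A>x'\}\). Hence
\[
\epsilon\,\Prob\big(E_\epsilon\cap\{A>x+\epsilon\}\big)\le N\delta+2N\,\Prob(E_\epsilon^c).
\]
Thus \(\{A>x+\epsilon\}\) is rare, although \(x+\epsilon<\bar x\). This proves \eqref{eq:corner2}.

By \eqref{eq:corner1}, \(\bar y\le\E V<1\), so \(F(\bar m)<1\). Taking \(x=\bar x\) in \eqref{eq:corner2} therefore gives \(\bar x\le a(\bar m)\). Adding \eqref{eq:corner1} yields \(\bar m\le H(\bar m)\). Since \(H(1)<1\), there is a fixed point in \([\bar m,1]\), so \(\bar m\le m_{\max}\). We conclude that \(\bar x\le a(m_{\max})\) and \(\bar y\le b(m_{\max})\).

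Exceeding either upper edge of \(\cR\) by more than \(\eta/2\) is thus rare. Reflection gives the same for the lower edges, and these four events cover \(\{D>\eta\}\).
\end{proof}

Setting \(\delta=0\) and letting \(\eta\to0\) gives the following.

\begin{corollary}[Exact Equilibria]\label{cor:exact}
For every \(F\) and every \(N\ge2\):
\begin{enumerate}[label=(\roman*)]
\item The largest value of \(D\) on the support of any CE of \(\cG_\Delta\) tends to zero as \(\Delta\to0\).
\item Every CE of \(\cG_0\) has market prices in \(\cR\) almost surely. If \(\cF=\{m^*\}\), every correlated or mixed Nash equilibrium of \(\cG_0\) has market prices \((b(m^*),a(m^*))\).
\end{enumerate}
\end{corollary}

For regular \(F\), part (i) is the convergence theorem of \citet{onger2026}, who prove it for two makers and indicate how to extend it to more. Their conclusion, stated with \(\RNE\), also holds well beyond regularity.

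\begin{theorem}[Recovering the Nash Price Envelope]\label{thm:nash}
Theorem~\ref{thm:main} and Corollary~\ref{cor:exact} hold with \(\RNE\) in place of \(\cR\) in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item \(m_{\min}\) and \(m_{\max}\) are PSNE mid-prices. This is so if \(H\) has a single fixed point, or if each of \(a(\cdot)\) and \(b(\cdot)\) is \(2\)-Lipschitz.
\item \(F\) has a continuous density on \((0,1)\) or \(\cF\) is finite, and \(N\) exceeds a threshold depending only on \(F\).
\end{enumerate}
\end{theorem}
\begin{proofsketch}
In case (i), the two envelopes coincide. In case (ii), letting \(N\to\infty\) in \eqref{eq:corner2} rules out all profitable undercuts, including large ones. If \(\bar m\) stayed above \(m^+\), this would produce an undercut-free fixed point above \(m^+\). Appendix~\ref{app:equilibrium} has the details.
\end{proofsketch}

\subsection{Equilibria off the Nash Curve}\label{sec:off}

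When there are several PSNE prices, one might expect a CE simply to randomize among them. We show that this fails even under regularity. Regular distributions with \(m^-<m^+\) exist and can be taken symmetric; Example~\ref{ex:flat} in the appendix gives one.

\begin{theorem}[Tightness of the Envelope]\label{thm:tight}
Let \(F\) be regular with \(m^-<m^+\), let \(N\ge3\), and let \(U\subset\mathbb R^2\) be an open set that meets \(\RNE\). There are \(c,\Delta_0>0\) such that, for every tick size \(0\le\Delta\le\Delta_0\), the game \(\cG_\Delta\) has a CE in which \(\Prob((B,A)\in U)\ge c\) and every maker's expected profit is at least \(c\).
\end{theorem}
\begin{proofsketch}
Let all makers draw their quotes from a small square on which both sides are profitable. Widening then loses too much order flow. To deter undercutting, we often hand the same recommendation to a maker whose rivals sit on the Nash curve and match one of its quotes. These incentives are strict enough to let two such squares meet occasionally, which produces any desired market prices. See Appendix~\ref{app:equilibrium}.
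\end{proofsketch}

Together with Corollary~\ref{cor:exact}, this shows that for regular \(F\) and \(N\ge3\), the envelope is the smallest closed set that carries the market prices of every CE of \(\cG_0\). The construction needs two rivals on the curve, who keep each other from widening. A duopoly requires a different one.

\begin{theorem}[Two Makers]\label{thm:two}
Let \(F\) be regular and symmetric about \(1/2\), with \(m^-<m^+\), and let \(N=2\). There are \(c,\Delta_0>0\) such that, for every tick size \(0\le\Delta\le\Delta_0\), the game \(\cG_\Delta\) has a CE in which both makers' expected profits are at least \(c\) and, with probability at least \(c\), the market prices are at distance at least \(c\) from the Nash curve.
\end{theorem}
\begin{proofsketch}
The makers receive positively correlated real signals, and both quotes increase with the signal. Each side is then a first-price auction whose value is set by the rival's other quote. We choose the signal distribution so that it has finite mass and the first-order conditions have a bounded solution with positive margins. Rounding to the grid costs \(O(\Delta^2)\) at a fixed signal, and we offset this with profiles that have slack of order \(\Delta\). See Appendix~\ref{app:equilibrium}.
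\end{proofsketch}

Without regularity, independent randomization is already enough to leave the curve.

\begin{theorem}[A Mixed Equilibrium with New Prices]\label{thm:mixed}
For some \(F\) with a continuous positive density, the two-maker game \(\cG_0\) has a symmetric mixed Nash equilibrium whose market prices have a two-dimensional density. In particular, they are almost surely not the prices of any PSNE.
\end{theorem}
\begin{proofsketch}
Each maker randomizes along a short increasing arc of quotes. The linearized indifference conditions have a nonconstant solution at a symmetric fixed point where \(H'=4/3\). The implicit function theorem turns it into an exact solution. See Appendix~\ref{app:equilibrium}.
\end{proofsketch}

\section{Learning}\label{sec:learning}

We now quantify the distance to the envelope and apply the bounds to repeated play.

\subsection{Convergence Rates}

Since \(H(m)>m\) below \(m_{\min}\) and \(H(m)<m\) above \(m_{\max}\), the slope of \(H\) at these two points is at most one wherever it exists. Excluding equality gives a polynomial rate.

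\begin{theorem}[Rate of Convergence]\label{thm:rate}
Suppose that \(F\) has a continuous density near \(m_{\min}\) and \(m_{\max}\), and that \(h\coloneqq\max\{H'(m_{\min}),H'(m_{\max})\}<1\). For every
\[
k>\frac{N}{(N-1)(1-h)},
\]
there are \(C,\Delta_0>0\), depending only on \(F\), \(N\) and \(k\), such that every \(\delta\)-CE of \(\cG_\Delta\) with \(0\le\Delta\le\Delta_0\) satisfies
\[
\big(\E D(\mathbf s)^k\big)^{1/k}\le C\big(\Delta+\delta^{1/k}\big).
\]
\end{theorem}
\begin{proofsketch}
Theorem~\ref{thm:main} lets us linearize profits at the upper corner of \(\cR\). We then integrate Lemmas~\ref{lem:withdraw} and~\ref{lem:cap} over the threshold with a power weight. This bounds the \(k\)-norm of the excess bid by a multiple of that of the excess ask, and conversely. The condition on \(k\) makes the product of the two multiples smaller than one. Appendix~\ref{app:learning} has the details.
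\end{proofsketch}

\begin{example}\label{ex:sqrt}
For \(F(v)=\sqrt v\), we have \(a(m)=(1+\sqrt m+m)/3\) and \(b(m)=m/3\). Here \(a'\) is unbounded, so \(F\) is not regular. The only fixed point has \(\sqrt{m^*}=(1+\sqrt{17})/8\), and \(h=\frac13+\frac1{12\sqrt{m^*}}<\frac12\). Theorem~\ref{thm:rate} thus applies with \(k=4\) for every \(N\ge2\), and \(D\) is the distance to the unique PSNE prices.
\end{example}

\subsection{No-Swap-Regret Learning}

Suppose \(\cG_\Delta\) is played for \(T\) rounds, with random profiles \(\mathbf S_1,\dots,\mathbf S_T\) and a fresh independent value in each round. The largest swap regret among the makers is
\[
R_T\coloneqq\max_i\sup_\phi\sum_{t=1}^T\E\big[u_i(\phi(S_{t,i}),\mathbf S_{t,-i})-u_i(\mathbf S_t)\big].
\]
On a fixed finite grid, \(R_T=o(T)\) is equivalent to vanishing internal regret for every maker.

\begin{corollary}[Finite-Time Guarantees]\label{cor:learning}
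With the constants of Theorem~\ref{thm:main}, for every \(T\) and every \(\Delta\le\Delta_0\),
\[
\E\,\big|\{t\le T:D(\mathbf S_t)>\eta\}\big|\le CR_T.
\]
With the hypotheses and constants of Theorem~\ref{thm:rate},
\[
\frac1T\sum_{t=1}^T\E D(\mathbf S_t)\le C\big(\Delta+(R_T/T)^{1/k}\big).
\]
\end{corollary}
\begin{proof}
The profile played in a uniformly random round is distributed as an \((R_T/T)\)-CE. Apply the two theorems, using \(\E D\le(\E D^k)^{1/k}\) for the second.
\end{proof}

The bandit algorithm of \citet{blum2007} observes only its own realized payoffs and has swap regret \(O(K^{3/2}\sqrt{T\log K})\) with \(K\) actions. Here \(K=\Theta(\Delta^{-2})\). A tick size of order \(T^{-1/(2k+6)}\) therefore gives an average distance of \(\widetilde O(T^{-1/(2k+6)})\), which is \(\widetilde O(T^{-1/14})\) in Example~\ref{ex:sqrt}.

No such guarantee holds for the distance to the Nash curve. Take a grid CE from Theorem~\ref{thm:two}, or from Theorem~\ref{thm:tight} with \(U\) bounded away from the curve, and any sequence of profiles whose empirical distribution converges to it. Along this sequence every maker has vanishing internal regret. Yet the long-run average profits and distance to the curve are bounded below by a positive constant that does not depend on \(\Delta\).

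\section{Conclusion and Future Work}

Low swap regret confines market prices to the zero-profit envelope for every atomless value distribution, at a polynomial rate when the extreme fixed points are nondegenerate. If \(H\) has a single fixed point, the Bertrand conclusion survives in full. If it has an interval of them, correlation can sustain positive profits although no maker has any regret.

Three questions remain. We have not determined whether \(\cR\) can be replaced by \(\RNE\) outside the cases of Theorem~\ref{thm:nash}, notably when \(N\) is small and an extreme fixed point is not an equilibrium. We do not claim that the exponent in Theorem~\ref{thm:rate} is optimal. Finally, our negative results concern what a regret bound implies, and particular algorithms may still converge to the Nash curve.

\begin{thebibliography}{99}

\bibitem[Arunachaleswaran et~al.(2025)]{arunachaleswaran2025}
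E.~R. Arunachaleswaran, N.~Collina, S.~Kannan, A.~Roth, and J.~Ziani. Algorithmic collusion without threats. In \emph{ITCS}, 2025.

\bibitem[Bergemann et~al.(2017)]{bergemann2017}
D.~Bergemann, B.~Brooks, and S.~Morris. First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica}, 85(1):107--143, 2017.

\bibitem[Blum and Mansour(2007)]{blum2007}
A.~Blum and Y.~Mansour. From external to internal regret. \emph{Journal of Machine Learning Research}, 8:1307--1324, 2007.

\bibitem[Crandall and Rabinowitz(1971)]{crandall1971}
M.~G. Crandall and P.~H. Rabinowitz. Bifurcation from simple eigenvalues. \emph{Journal of Functional Analysis}, 8(2):321--340, 1971.

\bibitem[Feldman et~al.(2016)]{feldman2016}
M.~Feldman, B.~Lucier, and N.~Nisan. Correlated and coarse equilibria of single-item auctions. In \emph{WINE}, 2016.

\bibitem[Glosten and Milgrom(1985)]{glosten1985}
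L.~R. Glosten and P.~R. Milgrom. Bid, ask and transaction prices in a specialist market with heterogeneously informed traders. \emph{Journal of Financial Economics}, 14(1):71--100, 1985.

\bibitem[Hartline et~al.(2024)]{hartline2024}
J.~D. Hartline, S.~Long, and C.~Zhang. Regulation of algorithmic collusion. In \emph{ACM Symposium on Computer Science and Law}, 2024.

\bibitem[Ipsen and Skoulakis(2026)]{ipsen2026}
A.~B. Ipsen and S.~Skoulakis. Revenue guarantees of no-swap-regret dynamics in first price auctions. arXiv:2606.06085, 2026.

\bibitem[Jann and Schottm\"uller(2015)]{jann2015}
O.~Jann and C.~Schottm\"uller. Correlated equilibria in homogeneous good Bertrand competition. \emph{Journal of Mathematical Economics}, 57:31--37, 2015.

\bibitem[Maiti et~al.(2026)]{maiti2026}
A.~Maiti, J.~Liu, K.~Jamieson, and L.~J. Ratliff. Revisiting the Bertrand paradox via equilibrium analysis of no-regret learners. arXiv:2602.21620, 2026.

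\bibitem[Milgrom and Roberts(1990)]{milgromroberts1990}
P.~Milgrom and J.~Roberts. Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica}, 58(6):1255--1277, 1990.

\bibitem[Milgrom and Weber(1982)]{milgromweber1982}
P.~R. Milgrom and R.~J. Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 50(5):1089--1122, 1982.

\bibitem[Nevzorov et~al.(2003)]{nevzorov2003}
V.~B. Nevzorov, N.~Balakrishnan, and M.~Ahsanullah. Simple characterizations of Student's \(t_2\)-distribution. \emph{Journal of the Royal Statistical Society, Series D}, 52(3):395--400, 2003.

\bibitem[Onger and Foscari(2026)]{onger2026}
M.~Onger and L.~Foscari. Equilibria and learning in competitive market making. arXiv:2610.30891, 2026.

\end{thebibliography}

\appendix
\section{Appendix: Omitted Proofs}

Throughout, \(c\) and \(C\) are positive constants that may change from line to line and never depend on \(\Delta\) or \(\delta\). We write \(X\asymp Y\) if \(X\) equals \(Y\) times a factor in \([c,C]\).

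\subsection{Proofs of Section~\ref{sec:equilibrium}}\label{app:equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
In case (i), \(\cR=\RNE\) by definition. A unique fixed point is a PSNE mid-price because a PSNE exists. If \(a(\cdot)\) is \(2\)-Lipschitz, then \(2z-a(z)\le2m-a(m)=b(m)\) for all \(z<m\in\cF\), which is \eqref{eq:free}. The Lipschitz bound on \(b(\cdot)\) gives the mirror condition.

For (ii), we first show that no sequence of fixed points \(m_n>m^+\) converges to \(m^+\). This is clear if \(\cF\) is finite. If the density is continuous, such a sequence would give \(H'(m^+)=1\). Since \(m_n\) is not undercut-free, some \(z_n<m_n\) satisfies
\[
2z_n-a(z_n)>b(m_n)=2m_n-a(m_n).
\]
Every \(z\le m^+\) has \(2z-a(z)\le b(m^+)\le b(m_n)\), so \(z_n\in(m^+,m_n)\). The mean value theorem now gives \(a'(m^+)\ge2\). Then \(f(m^+)>0\), so \(b'(m^+)>0\) and \(H'(m^+)>1\), a contradiction.

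Write \(\bar y_N,\bar x_N,\bar m_N\) for the quantities in the proof of Theorem~\ref{thm:main}. By that proof and reflection, it suffices to show that \(\bar m_N\le m^+\) for large \(N\). Otherwise, pass to a subsequence with \(\bar m_N>m^+\) and \((\bar y_N,\bar x_N,\bar m_N)\to(y,x,m)\). Taking limits in \eqref{eq:corner1}, \eqref{eq:corner2} and \(\bar m_N\le H(\bar m_N)\), we get
\[
y\le b(m),\qquad P(y,x')\le0\ \text{ for all }x'\in[0,x),\qquad m^+\le m\le H(m).
\]

There is a fixed point \(\widehat m>m^+\) with \(\widehat m\ge m\) and \(H(z)\ge z\) on \([m,\widehat m]\). If \(m>m^+\), take the first fixed point at or above \(m\). If \(m=m^+\), then \(H(z)-z\) has a constant nonzero sign just above \(m^+\). The sign is positive because \(\bar m_N\le H(\bar m_N)\), and we take the first fixed point above \(m^+\).

For \(z\in[m,\widehat m)\), the inequality \(H(z)\ge z\) gives \(2z-a(z)\le b(z)\le b(\widehat m)\). For \(z<m\), the number \(x'=2z-y\) is less than \(x\), so either \(x'<0\) or \(P(y,x')\le0\). In both cases \(x'\le a(z)\), and hence \(2z-a(z)\le y\le b(\widehat m)\). Thus \(\widehat m\) is undercut-free, contradicting \(\widehat m>m^+\).
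\end{proof}

The next example shows that the hypotheses of Theorems~\ref{thm:tight} and~\ref{thm:two} can be met. It modifies the tails of Student's \(t_2\) distribution, for which \(H\) is the identity~\citep[cf.][]{nevzorov2003}.

\begin{example}\label{ex:flat}
Let \(\Theta\) have density \(\frac12\cos\theta\) on \((-\pi/2,\pi/2)\), and set
\[
g(\theta)\coloneqq\operatorname{sgn}(\theta)\big((|\theta|-1)^+\big)^2,\qquad
\gamma(\theta)\coloneqq\int_\theta^{\pi/2}g,\qquad
v(\theta)\coloneqq g(\theta)+\gamma(\theta)\tan\theta.
\]
The function \(\gamma\) is even and positive, and \(\gamma\ge|g|\,(\pi/2-|\theta|)\ge|g|\cos\theta\). Therefore
\[
(\gamma\tan\theta)'=\frac{\gamma-g\sin\theta\cos\theta}{\cos^2\theta}>0.
\]
So \(v\) is odd, bounded and \(C^1\) with \(v'>0\), and \(v(\Theta)\) is symmetric with a continuous positive density. Differentiation confirms that \(\E[v(\Theta)\I{\Theta>\theta}]=\frac12\gamma(\theta)\cos\theta\). Hence, at \(m=v(\theta)\),
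\[
H(m)=\frac{\gamma\cos\theta}2\Big(\frac1{1-\sin\theta}-\frac1{1+\sin\theta}\Big)=\gamma\tan\theta=m-g(\theta).
\]
Thus \(m-H(m)\) is nondecreasing and vanishes on \([v(-1),v(1)]\). Rescaling to \([0,1]\) gives a regular symmetric \(F\) with \(m^-<m^+\).
\end{example}

In the next two proofs, we build a finite measure on profiles and normalize it at the end. We may tell a maker more than its recommended quote, since this only adds incentive constraints. We also use that, for regular \(F\),
\begin{equation}\label{eq:margin}
P(y,x)\asymp x-\alpha(y)\qquad\text{and}\qquad Q(y,x)\asymp\beta(x)-y.
\end{equation}
The first estimate holds for \(y\) in a compact subset of \((0,1)\) and all \(x\in[0,1]\), and the second is its mirror image. Indeed, the mid-price then stays in a compact subset of \((0,1)\). There, both \(1-F\) and the derivative \(1-a'/2\ge b'/2\) of \(x\mapsto x-a((x+y)/2)\) lie in \([c,1]\). By \eqref{eq:partials}, \(P\) and \(Q\) are also Lipschitz for such mid-prices.

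\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Step 1: anchors.}
Let \(\lceil\cdot\rceil\) and \(\lfloor\cdot\rfloor\) denote rounding to \(\Gamma_\Delta\). Call \((y,x)\in\RNE\) an \emph{anchor} if \(x=\lceil\alpha(y)\rceil\) and \(y=\lfloor\beta(x)\rfloor\). For \(\Delta=0\), these are the points of the Nash curve.

For small \(\Delta>0\), take a grid bid \(y_0\) in a compact subset of \((b^-,b^+)\), and put \(x=\lceil\alpha(y_0)\rceil\) and \(y=\lfloor\beta(x)\rfloor\). Then \(\alpha(y_0)\le\alpha(y)\le x\), so \((y,x)\) is an anchor. Hence, away from the ends of the curve, consecutive anchor bids are \(O(\Delta)\) apart, and so are consecutive anchor asks.

If the best rival quotes form an anchor, matching it is a best response. Indeed, by \eqref{eq:margin}, each term of \eqref{eq:decouple} is nonnegative at the matching quote, zero at wider quotes, and negative at tighter ones.

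\emph{Step 2: a profitable square.}
Fix \((y_0,x_0)\) in the interior of \(\RNE\) with \(x_0>\alpha(y_0)\). For small \(\eta>0\), both \(P\) and \(Q\) exceed some \(\rho>0\), independent of \(\eta\), on \(\Sigma\coloneqq[y_0-\eta,y_0]\times[x_0,x_0+\eta]\). We take \(\Delta\) small compared with \(\eta\). Let \(\mu\) be the law of a quote with independent coordinates, uniform on the anchor bids in \([y_0-\eta,y_0]\) and on the anchor asks in \([x_0,x_0+\eta]\). Call a quote \emph{inner} if it is within \(\eta/2\) of \((y_0,x_0)\) in each coordinate. Inner quotes have \(\mu\)-probability at least \(c\).

For a recommendation \((y,x)\) drawn from \(\mu\) and a deviation \((y',x')\), put
\[
d_{\mathrm{in}}\coloneqq(y'-y)^++(x-x')^+,\qquad d_{\mathrm{out}}\coloneqq(y-y')^++(x'-x)^+.
\]
We claim that, for a suitable fixed \(\eta\), the expected gain against independent rivals drawn from \(\mu\) is at most
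\begin{equation}\label{eq:square}
Ld_{\mathrm{in}}-c\,d_{\mathrm{out}}\I{(y,x)\text{ is inner}},
\end{equation}
with \(L\) independent of \(\Delta\).

First suppose \(y'\le y\) and \(x'\ge x\), so that the market prices stay in \(\Sigma\). Let \((B',A')\) be the best rival quotes, and put
\[
\ell_A\coloneqq\Prob(A'\ge x)\min\{x'-x,\eta\},\qquad \ell_B\coloneqq\Prob(B'\le y)\min\{y-y',\eta\}.
\]
The market ask rises by at most \(\ell_A\) in expectation. The maker's ask share never rises, and it falls by at least \(1/N\) on \(\{x\le A'<x'\}\). By the spacing of anchors, a rival ask conditioned to be at least \(x\) is below \(x'\) with probability at least \(\min\{x'-x,\eta\}/(C_1\eta)\), where \(C_1\) depends only on \(F\). The expected loss of share is therefore at least \(\ell_A/(NC_1\eta)\). The bid side is symmetric. If \(C_2\) is a Lipschitz constant of \(P\) and \(Q\) on \(\RNE\), the expected gain is at most
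\[
\Big(2C_2-\frac{\rho}{NC_1\eta}\Big)(\ell_A+\ell_B).
\]
Fix \(\eta\) so that the first factor is at most \(-1\). For inner quotes \(\ell_A+\ell_B\ge c\,d_{\mathrm{out}}\), which proves \eqref{eq:square} in this case.

A general deviation is such a widening followed by a tightening of size \(d_{\mathrm{in}}\). Moving quotes by a total amount \(d>0\) moves the market prices by at most \(d\). It changes the shares only if some rival quote lies in one of the closed intervals swept, which has probability \(O(d)\) because \(d\ge\Delta\). So the expected payoff is \(L\)-Lipschitz in the maker's own quotes, and \eqref{eq:square} follows. The Lipschitz bound also holds when different rivals use different squares.

\emph{Step 3: deterring tighter quotes.}
Given \((y,x)\) drawn from \(\mu\), let \((\widehat y,x)\) and \((y,\widehat x)\) be the anchors that share its ask and its bid. Since \(x_0>\alpha(y_0)\), we have \(\widehat y-y\ge c\) and \(x-\widehat x\ge c\).

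If all rivals post \((\widehat y,x)\), obedience earns \(P(\widehat y,x)/N\ge0\). For \(x'<x\), the ask term of a deviation satisfies
\[
P(\widehat y,x')\le\frac{P(\widehat y,x')}N\le\frac{P(\widehat y,x)}N-c(x-x'),
\]
by \eqref{eq:margin} and \(x'<\alpha(\widehat y)\le x\). The bid term can be positive only if \(y'=\widehat y\), and it is then \(O(\Delta)\). Add the mirror bounds for the profile in which all rivals post \((y,\widehat x)\). For small \(\Delta\), the total gain in the two profiles is at most
\begin{equation}\label{eq:deter}
-c\,d_{\mathrm{in}}+C\Delta\I{y'=\widehat y\text{ or }x'=\widehat x}\le-\tfrac c2\,d_{\mathrm{in}},
\end{equation}
because the indicator vanishes unless \(d_{\mathrm{in}}\) is bounded below. In both profiles the rivals are best responding by Step 1, since \(N\ge3\) means that each faces another copy of the anchor.

\emph{Step 4: the equilibrium.}
Pick \((y^*,x^*)\in U\) in the interior of \(\RNE\). Choose
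\[
b^-<y_1<\min\{y^*,\beta(x^*)\},\qquad\max\{x^*,\alpha(y^*)\}<x_2<a^+.
\]
Let \(\mu_1\) and \(\mu_2\) be the laws of Step 2 at \((y_1,x^*)\) and \((y^*,x_2)\), with \(\eta\) so small that \([y^*-\eta,y^*]\times[x^*,x^*+\eta]\subset U\). Add up the following measures:
\begin{enumerate}[label=(\alph*)]
\item For \(j=1,2\), with weight \(1\): all makers draw independently from \(\mu_j\).
\item For \(j=1,2\), each maker \(i\), and each of the two anchors of Step 3, with weight \(M\): maker \(i\) draws from \(\mu_j\), and all its rivals post that anchor.
\item With weight \(w\): maker \(1\) draws from \(\mu_1\) and the others from \(\mu_2\), independently, all conditioned to be inner.
\end{enumerate}
The conditioned laws have density at most \(C\) with respect to \(\mu_j\). By \eqref{eq:square}, \eqref{eq:deter} and the Lipschitz bound, a maker holding a draw from \(\mu_j\) gains at most
\[
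\big(L+CLw-\tfrac c2M\big)d_{\mathrm{in}}+(CLw-c)\,d_{\mathrm{out}}\I{(y,x)\text{ is inner}}.
\]
This is nonpositive for \(w\) small and \(M\) large, both independent of \(\Delta\). Makers holding an anchor are best responding, so the normalized measure is a CE.

Under (c), the market prices lie in \(U\). Each maker earns at least \(\rho/N\) from (a), at least \(0\) from (b), and at least \(-w\) from (c). Taking \(w<\rho/(2N)\) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By symmetry, \(1/2\) is interior to \(\cF\). On \(\cF\), the identity \(a'+b'=2\) expresses \(f\) through \(F\), \(a\) and \(b\), so \(f\) is \(C^1\). Thus \(P\) and \(Q\) are \(C^2\) near \((y^\circ,x^\circ)\coloneqq(b(1/2),a(1/2))\). At this point \(a'=b'=1\), so \(\kappa=1/4\) in \eqref{eq:partials}, and
\[
P_x=Q_x=\tfrac14,\qquad P_y=Q_y=-\tfrac14,\qquad\alpha'=1.
\]
Call \(r=x-\alpha(y)\) the \emph{margin} of a quote. Near \((y^\circ,x^\circ)\), both \(P\) and \(Q\) vanish at \(r=0\), so \(P=r\widetilde P\) and \(Q=r\widetilde Q\) with \(\widetilde P,\widetilde Q\) continuous. Fix \(\eta>0\) so that \(4\widetilde P\), \(4\widetilde Q\), \(4P_x\), \(-4Q_y\) and \(\alpha'\) are all within \(10^{-4}\) of \(1\) whenever \(x\) and \(\alpha(y)\) are within \(3\eta\) of \(x^\circ\).

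\emph{Step 1: signals.}
Let \(\log\varphi\) be the continuous function that vanishes at \(0\), has slope \(2\) on \((-\infty,0]\), and has slopes \(0\) and \(3.9\) alternately on consecutive intervals of length \(20\) in \([0,\infty)\). Put \(\psi(t)\coloneqq\varphi(-t)\). The two signals have joint density proportional to
\[
J(\tau,t)\coloneqq\varphi(\min\{\tau,t\})\,\psi(\max\{\tau,t\})\,\I{|\tau-t|<1}.
\]
This is integrable, since \(\varphi(t)\psi(t)\le Ce^{-0.05|t|}\). Define
\[
\lambda_+(\tau)\coloneqq\frac{\psi(\tau)}{\int_\tau^{\tau+1}\psi},\qquad
\lambda_-(\tau)\coloneqq\frac{\varphi(\tau)}{\int_{\tau-1}^\tau\varphi}=\lambda_+(-\tau).
\]
Both lie in \([1,4]\). On \([0,\infty)\), we have \(\lambda_+=2/(1-e^{-2})<2.32\). In contrast, \(\lambda_->3.9\) on the last \(19\) units of each steep interval, so its average over each period of length \(40\) is at least \((21+19\cdot3.9)/40>2.37\).

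\emph{Step 2: quotes.}
We look for increasing quotes \(y(\tau),x(\tau)\) that satisfy the first-order conditions
\begin{equation}\label{eq:foc}
\begin{aligned}
x'(\tau)\int_\tau^{\tau+1}P_x(y(t),x(\tau))\,\psi(t)\,dt&=\psi(\tau)\,P(y(\tau),x(\tau)),\\
-y'(\tau)\int_{\tau-1}^\tau Q_y(y(\tau),x(t))\,\varphi(t)\,dt&=\varphi(\tau)\,Q(y(\tau),x(\tau)).
\end{aligned}
\end{equation}
With \(w=\alpha(y)\) and \(r=x-w\), these read \(x'=\theta_+\lambda_+r\) and \(w'=\theta_-\lambda_-r\). Here \(\theta_+(\tau)\) is \(\widetilde P(y(\tau),x(\tau))\) divided by the \(\psi\)-weighted average of \(P_x\) in \eqref{eq:foc}. Likewise, \(\theta_-(\tau)\) is \(\alpha'(y(\tau))\widetilde Q(y(\tau),x(\tau))\) divided by the \(\varphi\)-weighted average of \(-Q_y\).

Let \(\mathcal K\) be the set of pairs \((w,x)\) of \(1\)-Lipschitz maps \(\mathbb R\to[x^\circ-\eta,x^\circ+\eta]\). It is convex, and compact under locally uniform convergence. Each pair in \(\mathcal K\) determines continuous functions \(\theta_\pm\) within \(10^{-3}\) of \(1\). Map the pair to \((\widehat w,\widehat x)\), where
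\[
\widehat r(\tau)\coloneqq r_0\exp\int_0^\tau(\theta_+\lambda_+-\theta_-\lambda_-),\qquad
\widehat x(\tau)\coloneqq x^\circ+\int_0^\tau\theta_+\lambda_+\widehat r,\qquad
\widehat w\coloneqq\widehat x-\widehat r.
\]
Note that \(\widehat w'=\theta_-\lambda_-\widehat r\). Since \(1.001\cdot2.32<0.999\cdot2.37\), Step 1 and its mirror image give \(\widehat r(\tau)\le Cr_0e^{-c|\tau|}\) with absolute constants. For small \(r_0>0\), we therefore have a continuous map of \(\mathcal K\) into itself. By the Schauder--Tychonoff theorem it has a fixed point, which solves \eqref{eq:foc}. This solution satisfies
\begin{equation}\label{eq:path}
x'\asymp y'\asymp r>0,\qquad|(\log r)'|\le5.
\end{equation}

\emph{Step 3: the continuous game.}
Given its signal \(\tau\), a maker who asks \(\xi\) has expected ask term
\[
\Pi_\tau(\xi)\coloneqq\E\big[P(y(t),\xi)\I{x(t)>\xi}\mid\tau\big].
\]
Let \(Z(\tau)\coloneqq\int J(\tau,t)\,dt\asymp J(\tau,\tau)\). By \eqref{eq:foc}, the locally Lipschitz function \(z\mapsto\Pi_\tau(x(z))\) has, almost everywhere, derivative
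\[
\frac{x'(z)}{Z(\tau)J(z,z)}\int_z^\infty P_x(y(t),x(z))\,\big[J(\tau,t)J(z,z)-J(\tau,z)J(z,t)\big]\,dt.
\]
We determine the sign of the bracket.
\begin{enumerate}
\item Case \(\tau<z<t\): The bracket is a positive multiple of \(\I{t-\tau<1}-\I{z-\tau<1}\I{t-z<1}\le0\). If \(z<\tau+1\), it is negative for \(t\in(\tau+1,z+1)\).
\item Case \(z<s\coloneqq\min\{\tau,t\}\): If the second product is nonzero, so is the first. The ratio of the first to the second is then \(\varphi(s)\psi(z)/(\varphi(z)\psi(s))\ge1\), so the bracket is nonnegative.
\end{enumerate}
Hence \(z=\tau\) is optimal, and \(\Pi_\tau(x(\tau))>\Pi_\tau(x(\tau+1))=0\). Asks outside the range of \(x(\cdot)\) do no better: the continuous function \(\Pi_\tau\) vanishes above the range, is increasing on \([x^\circ-\eta,\inf x]\), and is negative below \(x^\circ-\eta\).

For \(|z-\tau|<1\), the absolute value of the bracket integrates to \(O(|z-\tau|J(\tau,\tau)^2)\). This is because \(\log\varphi\) is Lipschitz and the indicators disagree on a set of length at most \(|z-\tau|\). With \eqref{eq:path}, we obtain
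\begin{equation}\label{eq:quadratic}
\Pi_\tau(x(\tau))-\Pi_\tau(x(z))\le Cr(\tau)(z-\tau)^2\qquad\text{for }|z-\tau|<1.
\end{equation}

The bid side is the mirror image, since \(J(-\tau,-t)=J(\tau,t)\). The recommended quotes thus maximize the expectation of \eqref{eq:decouple}. They also attain it, because the lower signal wins only the ask side and the higher signal only the bid side. We have a CE of \(\cG_0\) with positive profits. Its market prices \((y(\max\{\tau,t\}),x(\min\{\tau,t\}))\) have a density, so they are almost surely at positive distance from the Nash curve. This settles \(\Delta=0\).

\emph{Step 4: strict anchors.}
Now let \(\Delta>0\) be small. A \emph{strict anchor} is a grid quote in our neighborhood of \((y^\circ,x^\circ)\) with margin \(r\in[0.4\Delta,1.6\Delta]\). Since \(\alpha'\) is close to \(1\), every grid bid or ask within \(O(\Delta)\) of the quotes of Step 2 belongs to a strict anchor.

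Against a strict anchor, the ask term is \(r/8\) for the matching ask and \((r-\Delta)/4\) for a one-tick undercut, up to relative errors of \(10^{-4}\). For all other asks it is at most zero. Since \(r/8\) and \(r/8-(r-\Delta)/4\) are both at least \(\Delta/20\), matching beats every other ask by \(c\Delta\). The same holds for bids. In particular, when both makers post the same strict anchor, every deviation loses at least \(c\Delta\).

Next, let \((y,x)\) be a grid quote with margin at least \((M-3)\Delta\), and let \((\widehat y,x)\) and \((y,\widehat x)\) be strict anchors. We claim that, for a large constant \(M\), the quote \((y,x)\) beats every other quote by \(c\Delta\) in the sum of its payoffs against these two anchors. We have \(\widehat y>y\) and \(x-\widehat x\ge(M-5)\Delta\). An ask above \(\widehat x\) earns nothing against the second anchor, so the previous paragraph applies to it. An ask at most \(\widehat x\) has ask term at most \(-c(M-7)\Delta\) against the first anchor, by \eqref{eq:margin}, and at most \(\Delta\) against the second. Its total is negative for large \(M\), whereas the ask \(x\) earns at least \(c\Delta\). Bids are symmetric, and \eqref{eq:decouple} is an equality at \((y,x)\). This proves the claim, and we fix such an \(M\).

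\emph{Step 5: rounding.}
A maker with \(r(\tau)\le M\Delta\) posts a strict anchor within \(O(\Delta)\) of \((y(\tau),x(\tau))\). Any other maker rounds each quote to an adjacent grid point at random, independently and without bias. We claim that, given \(\tau\) and the realized quote, no deviation gains more than
\begin{equation}\label{eq:regret}
C\Delta^2/\max\{r(\tau),\Delta\}.
\end{equation}
By \eqref{eq:decouple} and \eqref{eq:margin}, no quote earns more than \(O(r)\) against a rival quote with margin \(r\ge0\). Let \(M'\) be a large constant. If \(r(\tau)\le M'\Delta\), then by \eqref{eq:path} the maker's quote and all quotes it can face are within \(O(\Delta)\) of a single point of the Nash curve. Obedience earns at least \(-O(\Delta)\) and any deviation at most \(O(\Delta)\), which gives \eqref{eq:regret}.

Suppose \(r\coloneqq r(\tau)>M'\Delta\). By \eqref{eq:path}, every possible rival then uses random rounding, and \(x(t)\) has conditional density \(O(1/r)\). Consider a grid ask \(\xi\) within \(2\eta\) of \(x^\circ\); all other asks have a nonpositive ask term. Given \(t\), the expected share of \(\xi\) is \(\Prob(x(t)>\xi+\zeta\mid t)\), where \(\zeta\) is independent and uniform on \([-\Delta,\Delta]\). Unbiased rounding of the rival's bid changes the expectation of \(P\) by \(O(\Delta^2)\). By Taylor's formula, the expected ask term is
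\[
\E\,\Pi_\tau(\xi+\zeta)-\E\big[\zeta\,\I{x(t)>\xi+\zeta}P_x(y(t),\xi)\mid\tau\big]+O(\Delta^2).
\]
The middle term is \(O(\Delta^2/r)\), since its average over \(\zeta\) vanishes unless \(|x(t)-\xi|<\Delta\). So every ask yields at most \(\Pi_\tau(x(\tau))+O(\Delta^2/r)\).

If \(\xi\) is the rounded ask, then \(\xi+\zeta=x(z)\) with \(|z-\tau|=O(\Delta/r)<1\). By \eqref{eq:quadratic}, it yields at least \(\Pi_\tau(x(\tau))-O(\Delta^2/r)\). Bids are symmetric. Finally, at the rounded quote, the bound \eqref{eq:decouple} can be strict only if \(|t-\tau|=O(\Delta/r)\). This event has conditional probability \(O(\Delta/r)\), and on it the gap is \(O(\Delta)\). This proves \eqref{eq:regret}.

\emph{Step 6: exact incentives.}
Start from the distribution of Step 5. For each maker, signal \(\tau\) and realized quote, add the following profiles, with weights given per unit of probability.
\begin{enumerate}
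\item Case \(r(\tau)\le M\Delta\): With weight \(M_2\), both makers post this maker's strict anchor. The resulting slack \(cM_2\Delta\) covers \eqref{eq:regret} for large \(M_2\).
\item Case \(r(\tau)>M\Delta\): With weight \(M_1\Delta/r(\tau)\) each, the maker posts its rounded quote against the two anchors of Step 4. The slack \(cM_1\Delta^2/r(\tau)\) covers \eqref{eq:regret} for large \(M_1\). In each of these profiles, the rival could gain \(O(r(\tau))\), a weighted gain of \(O(M_1\Delta)\). We cancel it by adding, with a large weight \(M_2\), the profile in which both makers post that anchor.
\end{enumerate}
All incentive constraints now hold exactly. The added mass is bounded independently of \(\Delta\), and the added profiles give nonnegative payoffs. After normalization, the CE contains the distribution of Step 5 with weight at least \(c\). As \(\Delta\to0\), the market prices and payoffs of that distribution converge almost surely to those of Step 3, and the theorem follows.
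\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Rescale prices and values to \([-10,10]\). For \(f_0\) near \(2/3\), let \(V\) be symmetric with \(\E|V|=1\) and a continuous positive density equal to \(f_0\) on \([-3/5,3/5]\). Such a law exists: the central part has mass about \(0.8\) and contributes about \(0.24\) to \(\E|V|\), so the remaining mass needs a mean distance of about \(3.8\) from the origin. By symmetry, \(Q(y,x)=P(-x,-y)\). Direct integration gives
\[
P(y,x)=\frac{x-1}2-\frac{f_0}8(x+y)(3x-y)\qquad\text{for }|x+y|\le\tfrac65.
\]

Each maker draws \(\tau\) uniformly from \([-1,1]\), and posts the ask \(x(\tau)=1+\epsilon\chi(\tau)\) and the bid \(y(\tau)=-x(-\tau)\). We seek an increasing \(\chi\) such that
\begin{equation}\label{eq:indifference}
\int_0^1P\big(y(\tau+u(1-\tau)),x(\tau)\big)\,du=0\qquad\text{for all }\tau\in[-1,1].
\end{equation}
Multiplying by \(2/\epsilon\) turns this into
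\begin{equation}\label{eq:ift}
(1-f_0)\chi+f_0\mathcal T\chi-\epsilon f_0\mathcal B(\chi)=0,\qquad
(\mathcal T\chi)(\tau)\coloneqq\int_0^1\chi(-\tau-u(1-\tau))\,du,
\end{equation}
where \(\mathcal B\) is a bounded quadratic map of \(C^2[-1,1]\) into itself. The function \(\chi_0(\tau)=1+3\tau\) satisfies \(\mathcal T\chi_0=-\chi_0/2\), so it solves \eqref{eq:ift} at \(\epsilon=0\) and \(f_0=2/3\).

Fix \(\chi'(0)=3\), and regard \((\chi,f_0)\) as the unknown. The derivative of \eqref{eq:ift} at this solution is
\[
(\xi,\ell)\mapsto\tfrac13(\xi+2\mathcal T\xi)-\tfrac32\ell\chi_0,\qquad\xi\in C^2[-1,1],\quad\xi'(0)=0,\quad\ell\in\mathbb R.
\]
This is a bijection onto \(C^2[-1,1]\). Indeed,
\[
(\mathcal T\xi)''(\tau)=\int_0^1(1-u)^2\,\xi''(-\tau-u(1-\tau))\,du
\]
has supremum norm at most \(\frac13\|\xi''\|_\infty\). The second derivative of the target therefore determines \(\xi''\) uniquely, by a Neumann series. The remaining affine part determines \(\xi(0)\) and \(\ell\), since \(\mathcal T1=1\) and the functions \(1,\chi_0\) are a basis of the affine functions. By the implicit function theorem, for small \(\epsilon>0\) there is a solution with \(f_0\) near \(2/3\) and \(\chi\) near \(\chi_0\) in \(C^2\). In particular, \(\chi'>0\).

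By \eqref{eq:indifference}, the expected ask term of an ask \(\xi\) is zero on the range of \(x(\cdot)\), and it is also zero above the range. For \(\xi\in[0,x(-1)]\), the formula for \(P\) applies and gives
\[
P_x(y(t),\xi)=\tfrac12-\tfrac{f_0}4(3\xi+y(t))\ge\tfrac16-o(1)>0\qquad\text{as }\epsilon\to0,
\]
so the expected ask term is nonpositive there. It is also nonpositive for \(\xi\le0=\E V\). Bids are symmetric, so no deviation earns a positive profit.

The prescribed quotes attain \eqref{eq:decouple} almost surely and earn zero, so they form a mixed Nash equilibrium. Its market prices \((y(\max\{\tau_1,\tau_2\}),x(\min\{\tau_1,\tau_2\}))\) have a density, whereas PSNE prices lie on the monotone curve \(m\mapsto(b(m),a(m))\), which has area zero.
\end{proof}

\subsection{Proofs of Section~\ref{sec:learning}}\label{app:learning}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By reflection, it suffices to bound the excess over the upper corner \((y^\circ,x^\circ)\coloneqq(b(m_{\max}),a(m_{\max}))\). Let
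\[
X\coloneqq(A-x^\circ)^+,\qquad Y\coloneqq(B-y^\circ)^+,\qquad q\coloneqq F(m_{\max}),\qquad p\coloneqq1-q,
\]
and let \(\kappa\) be as in \eqref{eq:partials} at this corner. There \(a'=2\kappa/p\) and \(b'=2\kappa/q\), so \(\kappa=pqH'(m_{\max})\le pqh<\min\{p,q\}\).

We first fix the constants. Since \((p-\kappa)(q-\kappa)-\kappa^2=pq-\kappa\),
\[
\Big((k-1)(p-\kappa)-\frac p{N-1}\Big)(q-\kappa)-k\kappa^2\ge pq\Big(k(1-h)-\frac N{N-1}\Big)>0.
\]
We can therefore choose positive \(c_1<p-\kappa\), \(c_2>\kappa\) and \(c_3<q-\kappa\) such that
\begin{equation}\label{eq:contraction}
\theta c_3>kc_2^2,\qquad\text{where }\theta\coloneqq(k-1)c_1-\frac p{N-1}.
\end{equation}
Both \(P\) and \(Q\) vanish at the corner. By \eqref{eq:partials}, for small \(\eta>0\) and all \(t,t'\in[0,2\eta]\),
\begin{equation}\label{eq:linear}
P(y^\circ+t',x^\circ+t)\ge c_1t-c_2t',\qquad -Q(y^\circ+t',x^\circ+t)\ge c_3t'-c_2t.
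\end{equation}
We also require \(3\eta\le x^\circ-y^\circ\), \(x^\circ+2\eta\le1\) and \(\eta\le\frac{y^\circ}2F(\frac{y^\circ}2)\). Let \(E\coloneqq\{X\le\eta,\ Y\le\eta\}\). By Theorem~\ref{thm:main}, there is \(\Delta_0\le\eta\) such that \(\Prob(E^c)\le C\delta\) for \(\Delta\le\Delta_0\). Write \(\|X\|\coloneqq\E[X^k\mathbb I_E]^{1/k}\), and likewise for \(Y\).

\emph{Bids.}
On \(E\cap\{Y>0\}\), we have \(-Q(B,A)\ge c_3Y-c_2X\). If \(A\ge B\), this follows from Lemma~\ref{lem:basic}(i) and \eqref{eq:linear}. If \(A<B\), the mid-price lies in \([y^\circ/2,B]\), so \(-Q(B,A)\ge\frac{y^\circ}2F(\frac{y^\circ}2)\ge\eta\ge c_3Y\).

Apply Lemma~\ref{lem:withdraw} at \(y^\circ+t\), and integrate against \((k-1)t^{k-2}\,dt\) over \((0,\eta)\). This measure is finite because \(k>1\), so
\[
\E\big[(c_3Y-c_2X)Y^{k-1}\mathbb I_E\big]\le C\delta.
\]
By H\"older's inequality,
\begin{equation}\label{eq:bidnorm}
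c_3\|Y\|^k\le c_2\|X\|\,\|Y\|^{k-1}+C\delta.
\end{equation}

\emph{Asks.}
For \(t\in(0,\eta)\), let \(x_t\) be the least element of \(\Gamma_\Delta\) with \(x_t\ge x^\circ+t\). Then \(A\ge x_t\) exactly when \(t\le X\). Put
\[
L(t)\coloneqq(N-1)(c_1t-c_2Y)-p(X-t).
\]
On \(E\), we have \(B\le x_t\), and we go through the cases of Lemma~\ref{lem:cap}.
\begin{enumerate}
\item Case \(A<x_t\): Here \(g_{x_t}=0\).
\item Case \(A=x_t\): Here \(X-\Delta\le t\le X\). Lemma~\ref{lem:basic}(i) and \eqref{eq:linear} give
\[
g_{x_t}\ge-(N-1)c_2Y\ge L(t)-(N-1)c_1t.
\]
\item Case \(A>x_t\): The lower bound on \(g_{x_t}\) can be written as
\[
\int_{v>(x_t+B)/2}\big((N-1)(x_t-v)-(A-x_t)\big)\,dF(v).
\]
For \(v\le(x_t+y^\circ+Y)/2\), we have \(x_t-v\ge\eta\ge A-x_t\), so the integrand is nonnegative. Replacing \(B\) by \(y^\circ+Y\ge B\) can thus only decrease the integral. The new lower limit is at least \(m_{\max}\), so
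\[
g_{x_t}\ge(N-1)P(y^\circ+Y,x_t)-p(A-x_t)\ge L(t).
\]
\end{enumerate}
In all cases,
\[
g_{x_t}\ge L(t)\I{t\le X}-(N-1)c_1t\,\I{X-\Delta\le t\le X}\qquad\text{on }E.
\]
Integrate against \(\frac{k(k-1)}{N-1}t^{k-2}\,dt\) over \((0,\eta)\). The right-hand side gives at least \(\theta X^k-kc_2YX^{k-1}-C\Delta X^{k-1}\). Since \(\E[g_{x_t}\mathbb I_E]\le N\delta+2N\Prob(E^c)\), H\"older's inequality yields
\begin{equation}\label{eq:asknorm}
\theta\|X\|^k\le\big(kc_2\|Y\|+C\Delta\big)\|X\|^{k-1}+C\delta.
\end{equation}

\emph{Combining the two sides.}
For nonnegative numbers, \(z^k\le uz^{k-1}+v\) implies \(z\le u+v^{1/k}\). Hence \eqref{eq:bidnorm} and \eqref{eq:asknorm} give
\[
\|Y\|\le\frac{c_2}{c_3}\|X\|+C\delta^{1/k},\qquad
\|X\|\le\frac{kc_2}\theta\|Y\|+C\big(\Delta+\delta^{1/k}\big).
\]
By \eqref{eq:contraction}, the product of the two coefficients is less than one, so \(\|X\|+\|Y\|\le C(\Delta+\delta^{1/k})\). The event \(E^c\) adds at most \(C\delta\) to the \(k\)-th moments, which completes the proof.
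\end{proof}

\end{document}
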